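\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
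\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trc}{trc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[NC numerical motives over Schur-finite bases]{Semi-simplicity of noncommutative numerical motives over Schur-finite bases, with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that noncommutative numerical motives over a field of positive characteristic, with coefficients of characteristic zero, form an abelian semi-simple category. We prove this for every field of coefficients and over every Schur-finite rigid stable $\infty$-category, provided that the character used to evaluate Euler forms vanishes on the kernel of the cyclotomic trace (Theorem~\ref{thm:main}). The perfect modules over any commutative ring spectrum form such a base. The condition on the character holds automatically for dg categories over any commutative ring, for $\bbZ/2$-graded dg categories over any field, for equivariant dg categories under any affine group scheme, and for $p$-dg categories (Theorem~\ref{thm:all}). The condition on the base cannot be omitted. The proof uses no K\"unneth formula for topological periodic cyclic homology. It rests on an integral polynomial identity satisfied by topological Hochschild homology as a cyclotomic spectrum. As applications, we obtain fiber functors, rationality of zeta functions, and finite generation of numerical Grothendieck groups over all these bases.
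\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
The letter $F$ always stands for a field of coefficients, of any characteristic. Commutative ring spectra are $E_\infty$-rings, and they need not be connective.

\subsection{Bases and linear categories}
A {\em base} is a small idempotent complete stable symmetric monoidal $\infty$-category $\cE$ whose tensor product is exact in each variable and whose objects are all dualizable. Let $\Cat(\cE)$ be the symmetric monoidal $\infty$-category of $\cE$-modules in small idempotent complete stable $\infty$-categories; see \cite[\S4]{HSS}. Tensor products of such modules are taken over $\cE$. The dualizable objects of $\Cat(\cE)$ are called {\em smooth proper}.

\begin{example}\label{ex:bases}
The following are bases.
\begin{itemize}
\item[(a)] The perfect modules $\perf(R)$ over a commutative ring spectrum $R$. For an ordinary ring $R=k$, the objects of $\Cat(\cE)$ are the dg categories over $k$ up to Morita equivalence \cite{Cohn}. For $R=k[u^{\pm1}]$, with $u$ of degree $2$, they are the $\bbZ/2$-graded dg categories, such as categories of matrix factorizations.
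\item[(b)] The perfect complexes $\perf(X)$ on a quasi-compact scheme or algebraic stack.
\item[(c)] The bounded derived category $\cD^b(\cT)$ of a {\em tensor category of moderate growth} $\cT$ over a field $k$. This means that $\cT$ is $k$-linear, abelian, and rigid symmetric monoidal, that $\End(\one)=k$, and that for each object $V$ the length of $V^{\otimes n}$ is bounded by an exponential in $n$. The finite-dimensional representations of any affine group $k$-scheme form such a category.
\item[(d)] The category of {\em $p$-complexes} over a field $k$ of characteristic $p>0$. Let $\cT$ be the tensor category of finite-dimensional $\bbZ$-graded modules over the Hopf algebra $k[\partial]/(\partial^p)$, with $\partial$ primitive of degree $1$ and with no sign rule. Then $\cE$ is the quotient of $\cD^b(\cT)$ by the bounded complexes of projectives. This is the base of the $p$-dg theory of Khovanov and Qi \cite{Khovanov,Qi}, and $K_0(\cE)\simeq\bbZ[\zeta_p]$.
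\end{itemize}
\end{example}

\subsection{Noncommutative motives}\label{sub:motives}
Euler forms over $\cE$ take values in the ring $K_0(\cE)$. To turn them into numbers we choose a {\em character}, that is, a ring homomorphism $\lambda\colon K_0(\cE)\to F$. Consider the category with one object $U(\cA)$ for each smooth proper $\cA\in\Cat(\cE)$ and with
\[
\Hom(U(\cA),U(\cB)):=K_0(\Fun_\cE(\cA,\cB))\otimes_{K_0(\cE)}F\simeq K_0(\cB\otimes\cA^\vee)\otimes_{K_0(\cE)}F\,.
\]
Its idempotent completion $\NChow(\cE)_\lambda$ is $F$-linear, additive, and rigid symmetric monoidal, with $\End(\one)=F$. In any such category, the morphisms $f$ such that $\tr(g\circ f)=0$ for all $g$ form a $\otimes$-ideal $\cN$. We write $\NNum(\cE)_\lambda$ for the idempotent completion of $\NChow(\cE)_\lambda/\cN$ and call its objects {\em noncommutative numerical motives}.

If $\cE=\perf(R)$ and $K_0(R)=\bbZ$, then $\lambda$ is unique and we write $\NNum(R)_F$. When $R=k$ is a field, this is the category studied in \cite{MT1,Tabuada}. An abelian category is called {\em semi-simple} if each object is a finite direct sum of simple objects.

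\section{Schur-finiteness}\label{sec:Schur}
In this section we work with integer coefficients. An element of the group ring $\bbZ[\fS_n]$ of the symmetric group is {\em primitive} if its coefficients have greatest common divisor $1$. Equivalently, its image in $F[\fS_n]$ is non-zero for every field $F$.

\begin{definition}
An object $X$ of an additive symmetric monoidal category is {\em Schur-finite} if, for some $n\geq1$, a primitive element of $\bbZ[\fS_n]$ acts as zero on $X^{\otimes n}$. In a stable $\infty$-category, the condition refers to the homotopy category. A base is {\em Schur-finite} if all its objects are.
\end{definition}

This property passes to retracts and is preserved by additive symmetric monoidal functors. Over $\bbQ$ it is Deligne's notion \cite{Deligne}, which Hyslop \cite{Hyslop} studied for rational bases. Over a field of positive characteristic, compare the invariant $\mathsf{sd}$ of Coulembier--Etingof--Ostrik \cite[\S4]{CEO}. An integral theory of Schur-finiteness, covering perfect modules over commutative ring spectra, is developed in the recent preprint \cite{ISF}. We claim no priority for the results of this section. We prove them in the precise form needed in \S\ref{sec:TC}.

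Let $\mu$ be a partition of $n$. Write $\chi_\mu$ for the associated irreducible character of $\fS_n$, $d_\mu$ for its degree, and $H_\mu=n!/d_\mu$ for the product of the hook lengths of $\mu$. The central element
\[
a_\mu:=\sum_{\sigma\in\fS_n}\chi_\mu(\sigma)\,\sigma\in\bbZ[\fS_n]
\]
satisfies $a_\mu^2=H_\mu a_\mu$. It is primitive: by the Murnaghan--Nakayama rule, $\chi_\mu$ takes the value $\pm1$ on a permutation whose cycle lengths are the diagonal hook lengths of $\mu$; see \cite[\S2.4]{JK}. If $H_\mu$ is invertible in a field $k$, then $a_\mu/H_\mu$ is the idempotent of a block of defect zero, so that
\begin{equation}\label{eq:block}
a_\mu\cdot k[\fS_n]\simeq\Mat_{d_\mu}(k)\,;
\end{equation}
see \cite[\S16.4]{Serre}. For a prime $p$ and an integer $r\geq1$, put
\[
\mu(p,r):=\big((p-1)r,\,(p-1)(r-1),\,\ldots,\,p-1\big)\,.
\]
These are the partitions used by J.~Smith to construct finite spectra of prescribed type; see \cite[App.~C]{Ravenel}.

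\begin{lemma}\label{lem:hooks}
Let $\mu=\mu(p,r)$ and $n=|\mu|$. Then $p\nmid H_\mu$ and $d_\mu>(r/11)^n$.
\end{lemma}
\begin{proof}
Consider the box in the row of length $(p-1)m$ and in column $(p-1)(j-1)+t$, where $1\leq j\leq m\leq r$ and $1\leq t\leq p-1$. Its arm has length $(p-1)(m-j+1)-t$ and its leg has length $m-j$. So its hook length is $p(m-j+1)-t$, which is prime to $p$ and smaller than $pr$. Since $n=(p-1)r(r+1)/2$ and $n!\geq(n/e)^n$, we get
\[
d_\mu^{1/n}\geq\frac{n}{epr}=\frac{(p-1)(r+1)}{2ep}\geq\frac{r+1}{4e}>\frac{r}{11}\,.\qedhere
\]
\end{proof}

\begin{notation}\label{not:b}
Fix $r$. By Lemma~\ref{lem:hooks}, no prime divides all the integers $H_{\mu(p,r)}$. So we can choose primes $p_1,\ldots,p_s$ such that the integers $H_j:=H_{\mu(p_j,r)}$ have greatest common divisor $1$. Put $n_j:=|\mu(p_j,r)|$, $a_j:=a_{\mu(p_j,r)}$, and $n(r):=\sum_jn_j$. Let
\[
b_r:=a_1\cdots a_s\in\bbZ[\fS_{n_1}\times\cdots\times\fS_{n_s}]\subseteq\bbZ[\fS_{n(r)}]\,,
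\]
where $a_j$ is placed in the $j$th factor. The element $b_r$ is primitive, because modulo each prime it is a tensor product of non-zero vectors.
\end{notation}

\begin{proposition}\label{prop:criterion}
An object $X$ is Schur-finite if and only if there exists $r$ such that, for every prime $p$, the element $a_{\mu(p,r)}$ acts nilpotently on $X^{\otimes|\mu(p,r)|}$.
\end{proposition}
\begin{proof}
Suppose that such an $r$ exists. As $a_j^{i+1}=H_j^ia_j$, the image of $b_r$ in $\End(X^{\otimes n(r)})$ is annihilated by a power of each $H_j$. Hence it is zero.

Conversely, suppose that a primitive element $b\in\bbZ[\fS_m]$ acts as zero on $X^{\otimes m}$. Let $B_n$ be the image of $\bbZ[\fS_n]$ in $\End(X^{\otimes n})$. We claim that, for every prime $q$,
\begin{equation}\label{eq:Regev}
\dim_{\bbF_q}B_n/qB_n\leq m^{2n}\,.
\end{equation}
The argument is Latyshev's proof \cite{Latyshev} of Regev's codimension bound \cite{Regev}. After multiplying $b$ by a permutation and an integer, we may assume that its coefficient at the identity is $1$ modulo $q$. For each $m$-element subset $I\subseteq\{1,\ldots,n\}$, the copy $b_I$ of $b$ which permutes $I$ vanishes in $B_n$. If $\sigma\in\fS_n$ is decreasing on $I$, then the relation $\sigma b_I=0$ expresses $\sigma$, in $B_n/qB_n$, as a combination of lexicographically smaller permutations. Therefore $B_n/qB_n$ is spanned by the permutations with no decreasing subsequence of length $m$. Such a permutation is a union of fewer than $m$ increasing subsequences. It is determined by the resulting colorings of its positions and of its values. This proves \eqref{eq:Regev}.

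Now take $r=11m$, $\mu=\mu(p,r)$, and $n=|\mu|$. Consider the finitely generated $\bbZ[1/H_\mu]$-module $M:=a_\mu B_n[1/H_\mu]$, which is a direct factor of the ring $B_n[1/H_\mu]$. For $q\nmid H_\mu$, the ring $M/qM$ is a quotient of the simple algebra $\Mat_{d_\mu}(\bbF_q)$ by \eqref{eq:block}. Its dimension is at most $m^{2n}<d_\mu^2$, so it is zero. Thus $M=0$, which says that $a_\mu$ is nilpotent in $B_n$.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $0=Y_0\to Y_1\to\cdots\to Y_l=Y$ be a finite filtration in a stable symmetric monoidal $\infty$-category with biexact tensor product. If $\gr Y:=\bigoplus_iY_i/Y_{i-1}$ is Schur-finite, then so is every retract of $Y$.
\end{lemma}
\begin{proof}
Day convolution gives $Y^{\otimes n}$ a finite $\fS_n$-equivariant filtration whose associated graded object is $(\gr Y)^{\otimes n}$. An endomorphism of a cofiber sequence which is nilpotent on the outer terms is nilpotent on the middle term. By induction on the length of the filtration, an element of $\bbZ[\fS_n]$ acting nilpotently on $(\gr Y)^{\otimes n}$ acts nilpotently on $Y^{\otimes n}$. Now apply Proposition~\ref{prop:criterion}.
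\end{proof}

\begin{proposition}\label{prop:examples}
All the bases of Example~\ref{ex:bases} are Schur-finite.
\end{proposition}
\begin{proof}
(a) A perfect module is a retract of a finite cell module. By Lemma~\ref{lem:filtration}, it suffices to treat a direct sum $V$ of $N$ shifts of $R$. The group $\fS_n$ acts on $V^{\otimes n}$ by signed permutation matrices of size $N^n$. Once $n!>N^{2n}$, the kernel of the resulting map $\bbZ[\fS_n]\to\Mat_{N^n}(\bbZ)$ is non-zero. It is a saturated subgroup, so it contains a primitive element.

(b) Let $V\in\perf(X)$ and choose a smooth surjection $f\colon\Spec(B)\to X$. If $a\in\bbZ[\fS_n]$ acts nilpotently on $f^\ast V^{\otimes n}$, then it acts nilpotently on the finitely many non-zero cohomology sheaves of $V^{\otimes n}$, and hence on $V^{\otimes n}$. Conclude by (a) and Proposition~\ref{prop:criterion}.

(c) By Lemma~\ref{lem:filtration}, it suffices to treat $V=\bigoplus_iV_i[i]$ with $V_i\in\cT$. Put $W:=\bigoplus_iV_i$. The action of $k[\fS_n]$ on $V^{\otimes n}$ factors through a subalgebra of $\End_\cT(W^{\otimes n})$. The dimension of the latter is at most the length of $(W\otimes W^\vee)^{\otimes n}$, hence at most $C^{2n}$ for some integer $C$. Let $\mu=\mu(p,11C)$. If $H_\mu=0$ in $k$, then $a_\mu^2$ acts as zero. Otherwise $a_\mu$ acts as zero, by \eqref{eq:block} and Lemma~\ref{lem:hooks}. Conclude by Proposition~\ref{prop:criterion}.

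(d) This base is a symmetric monoidal quotient of a base of type (c).
\end{proof}

\section{Topological cyclic homology}\label{sec:TC}
In this section $\mathrm{CycSp}$ is the $\infty$-category of cyclotomic spectra of Nikolaus--Scholze. It is stable and presentable, and its forgetful functor to spectra is conservative and preserves colimits \cite[Cor.~II.1.7]{NS}. Topological Hochschild homology is a functor $THH$ from small stable $\infty$-categories to $\mathrm{CycSp}$, and $TC_0(\cC)$ is the group of homotopy classes of cyclotomic maps $\bbS\to THH(\cC)$. The cyclotomic trace
\[
\trc\colon K_0(\cC)\longrightarrow TC_0(\cC)
\]
is a homomorphism which is natural for all exact functors; see \cite[\S10]{BGT}.

\begin{theorem}\label{thm:identity}
Let $\cE$ be a Schur-finite base and let $\cA\in\Cat(\cE)$ be smooth proper. There exist $n\geq1$ and a primitive element $b\in\bbZ[\fS_n]$ such that, for every $\cB\in\Cat(\cE)$, the element $b$ acts as zero on $THH(\cA^{\otimes n}\otimes\cB)$ in the homotopy category of $\mathrm{CycSp}$. In particular, $b$ annihilates $TC_0(\cA^{\otimes n}\otimes\cB)$.
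\end{theorem}

A map of cyclotomic spectra can be non-zero even though its underlying map is null. This cannot happen for an idempotent, which is why we build $b$ from elements that are locally multiples of idempotents.

\begin{proof}
We first treat the underlying spectra. Consider the loop category
\[
\cL:=S^1\otimes\Ind(\cE)\simeq\Ind(\cE\otimes_{\cE\otimes\cE}\cE)\,,
\]
where $\cE\otimes\cE$ is formed over finite spectra. The base point of $S^1$ gives an exact symmetric monoidal functor $i\colon\cE\to\cL$. The compact objects of $\cL$ form the thick subcategory generated by the objects $V\boxtimes W\simeq i(V\otimes W)$, with $V,W\in\cE$. In particular the unit is compact, and so every dualizable object of $\cL$ is compact.

We use the following result of Hoyois--Safronov--Scherotzke--Sibilla. There is a symmetric monoidal functor $\Ch\colon\Cat(\cE)\to\cL$, the categorified Chern character, and an equivalence of spectra
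\begin{equation}\label{eq:GRR}
THH(\cC)\simeq\mathrm{map}_\cL(\one,\Ch(\cC))
\end{equation}
which is natural in $\cC\in\Cat(\cE)$. This is \cite[Thm.~A]{HSSS} for the rigid functor $\mathrm{Sp}\to\Ind(\cE)$, applied to $\Ind(\cC)$, together with the identification of the categorified Chern character over $\mathrm{Sp}$ with $THH$ \cite[\S4]{HSS}.

The object $\Ch(\cA)$ is dualizable, hence compact. It is therefore a retract of an object with a finite filtration whose graded pieces have the form $i(V_1),\ldots,i(V_l)$. Since $V_1\oplus\cdots\oplus V_l$ is Schur-finite, Lemma~\ref{lem:filtration} shows that $\Ch(\cA)$ is Schur-finite. Choose $r$ for $\Ch(\cA)$ as in Proposition~\ref{prop:criterion}. With Notation~\ref{not:b}, put
\[
n:=n(r)\,,\qquad b:=b_r=a_1\cdots a_s\,,\qquad T:=THH(\cA^{\otimes n}\otimes\cB)\,.
\]
Each $a_j$ acts nilpotently on $\Ch(\cA)^{\otimes n}\otimes\Ch(\cB)$. By \eqref{eq:GRR}, each $a_j$ acts nilpotently on the underlying spectrum of $T$.

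From now on we work in the homotopy category of $\mathrm{CycSp}$. The endomorphism $e_j:=a_j/H_j$ of $T\otimes\bbS[1/H_j]$ is idempotent. On the underlying spectrum it is also nilpotent, hence zero. By conservativity, $1-e_j$ is invertible. Since $e_j(1-e_j)=0$, we get $e_j=0$.

Let $\Gamma_j$ be the fiber of $\bbS\to\bbS[1/H_j]$. We have just seen that the composite of $a_j\colon T\to T$ with $T\to T\otimes\bbS[1/H_j]$ is zero. So $a_j$ lifts to a map $c_j\colon T\to T\otimes\Gamma_j$. As the $a_j$ commute, $b$ is equal to the composite
\[
T\xrightarrow{c_1}T\otimes\Gamma_1\xrightarrow{c_2\otimes\id}T\otimes\Gamma_2\otimes\Gamma_1\longrightarrow\cdots\longrightarrow T\otimes\Gamma_s\otimes\cdots\otimes\Gamma_1\longrightarrow T\,.
\]
The spectrum $\Gamma_s\otimes\cdots\otimes\Gamma_1$ vanishes after inverting any one of the $H_j$. These integers have greatest common divisor $1$, so this spectrum is zero. Hence $b$ acts as zero on $T$.
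\end{proof}

\subsection*{Tracial characters}
Let $J(\cE)\subseteq K_0(\cE)$ be the kernel of the cyclotomic trace. Every exact functor, monoidal or not, respects these kernels. Applying this to the functors $V\otimes-$, we see that $J(\cE)$ is an ideal.

\begin{definition}
A ring homomorphism out of $K_0(\cE)$ is {\em tracial} if it vanishes on $J(\cE)$.
\end{definition}

An {\em even field} is a commutative ring spectrum $\kappa$ such that $\pi_\ast\kappa$ is either a field $k$ or a Laurent ring $k[u^{\pm1}]$ over a field, with $u$ of positive even degree. A perfect $\kappa$-module is a finite sum of shifts of $\kappa$, and the Euler characteristic identifies $K_0(\kappa)$ with $\bbZ$.

\begin{proposition}\label{prop:fields}
If $\kappa$ is an even field, then $J(\perf(\kappa))=0$. Consequently, for every exact functor $\cE\to\perf(\kappa)$, the induced map $K_0(\cE)\to\bbZ$ vanishes on $J(\cE)$.
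\end{proposition}
\begin{proof}
We must show that $\trc[\kappa]$ has infinite order. If $k=\pi_0\kappa$ has characteristic zero, this holds because $TC_0(\kappa)\to THH_0(\kappa)\to k$ sends it to $1$. So assume that $k$ has characteristic $p>0$, and let $k'$ be its perfect closure. Let $MUP$ be periodic complex cobordism. It is a commutative ring spectrum with a unit in degree $2$, and its integral homology is free and concentrated in even degrees.

{\em Step 1: there is a map of $E_1$-rings $\kappa\to k'\otimes MUP$.} This is clear if $\pi_\ast\kappa=k$. Otherwise, suppose first that we have an $E_1$-map $k\to\kappa$ inducing the identity on $\pi_0$. Let $\bbS[u]$ be the free $E_1$-ring on a class of degree $|u|$. The $E_1$-map $k\otimes\bbS[u]\to\kappa\otimes\kappa\to\kappa$ induces $k[u]\subset k[u^{\pm1}]$ on homotopy groups, so it is the localization at $u$. Send $u$ to a unit of $MUP$. The resulting map $k\otimes\bbS[u]\to k'\otimes MUP$ factors through $\kappa$, by the universal property of Ore localization \cite[\S7.2.3]{HA}.

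It remains to construct $k\to\kappa$; there is nothing to do if $\kappa$ is a $k$-algebra. Choose a $p$-basis $\{x_i\}$ of $k$ and let $P:=\bbF_p[\{x_i\}]=\bbF_p\otimes\bigotimes_i\bbS[x_i]$. By the Hopkins--Mahowald theorem, an $E_2$-ring in which $p=0$ receives an $E_2$-map from $\bbF_p$; see \cite[Thm.~4.18]{MNN}. Multiplying maps together as above, we obtain an $E_1$-map $P\to\tau_{\geq0}\kappa$ lifting $P\to k$. We extend it over $k$ along the Postnikov tower of $\tau_{\geq0}\kappa$. The stages of this tower are square-zero extensions by shifts of symmetric $k$-bimodules \cite[\S7.4.1]{HA}, and the relative $E_1$-cotangent complex of $P\to k$ is $L:=\mathrm{fib}(k\otimes_Pk\to k)$. So all the obstructions vanish provided that
\[
k\otimes_{k\otimes k}L\simeq\mathrm{fib}\big(THH(P)\otimes_Pk\to THH(k)\big)
\]
is zero. By connectivity, this may be checked after base change along $THH(P)\to P$, where the map becomes $k\to HH(k/P)$. The algebraic cotangent complex of $k$ over $P$ vanishes, since $k$ is a filtered colimit of smooth $\bbF_p$-algebras and the $dx_i$ form a basis of $\Omega^1_k$. By the Hochschild--Kostant--Rosenberg filtration, $k\to HH(k/P)$ is an equivalence.

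{\em Step 2: the trace of the unit class of $k'\otimes MUP$ has infinite order.} The augmentation $THH(MUP)\to MUP$ is $S^1$-equivariant for the trivial action on the target. Hence we have $S^1$-equivariant maps
\[
THH(\bbF_p)\longrightarrow THH(k'\otimes MUP)\longrightarrow Y:=THH(k')\otimes MUP\,.
\]
Recall that $THH_\ast(\bbF_p)=\bbF_p[\sigma]$ and $THH_\ast(k')=k'[\sigma]$, with $\sigma$ of degree $2$ \cite{HM}. So $\pi_\ast Y\simeq k'[\sigma]\otimes_{k'}H_\ast(MUP;k')$ is concentrated in even degrees and contains $THH_\ast(\bbF_p)$. The homotopy fixed point spectral sequences of $THH(\bbF_p)$ and of $Y$ therefore degenerate, and $\pi_0THH(\bbF_p)^{hS^1}\to\pi_0Y^{hS^1}$ is injective. The source is $\bbZ_p$ \cite[Cor.~IV.4.13]{NS}, and the class of $\bbF_p$ maps to $1\in\bbZ_p$. This proves Step~2. Together with Step~1 and the naturality of $\trc$, it proves the proposition.
\end{proof}

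\section{Semi-simplicity}\label{sec:semi}
In this section no relation is assumed between the characteristic of $F$ and the base. The central theorem of the article reads as follows.

\begin{theorem}\label{thm:main}
Let $\cE$ be a Schur-finite base, $F$ a field, and $\lambda\colon K_0(\cE)\to F$ a tracial character. Then $\NNum(\cE)_\lambda$ is abelian semi-simple. Its Hom-spaces are finite-dimensional over $F$, and its objects are Schur-finite.
\end{theorem}

For many bases both hypotheses are automatic.

\begin{theorem}\label{thm:all}
Let $\cE$ be one of the following bases:
\begin{itemize}
\item[(i)] $\perf(X)$, where $X$ is a quasi-compact quasi-separated scheme;
\item[(ii)] $\perf(R)$, where $R$ is a connective commutative ring spectrum;
\item[(iii)] $\perf(R)$, where $R$ is a commutative ring spectrum with $\pi_\ast R=(\pi_0R)[u^{\pm1}]$, the degree of $u$ is positive and even, and $\pi_0R$ is regular Noetherian;
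\item[(iv)] $\cD^b(\cT)$, where $\cT$ is a tensor category of moderate growth over any field;
\item[(v)] $\perf(X)$, where $X$ is a regular Noetherian algebraic stack with affine stabilizers;
\item[(vi)] the category of $p$-complexes.
\end{itemize}
Then every element of $J(\cE)$ is nilpotent. Consequently, $\NNum(\cE)_\lambda$ is abelian semi-simple for every field $F$ and every character $\lambda\colon K_0(\cE)\to F$.
\end{theorem}

Items (ii) and (iii) contain the following statement.

\begin{corollary}\label{cor:fields}
For any two fields $k$ and $F$, the category $\NNum(k)_F$ and its $\bbZ/2$-graded counterpart $\NNum(k[u^{\pm1}])_F$ are abelian semi-simple.
\end{corollary}

The semi-simplicity of classical numerical motives is due to Jannsen \cite{Jannsen}, and its noncommutative analogue was conjectured by Kontsevich \cite{Kontsevich}. Marcolli--Tabuada \cite{MT1,MT2} proved it when one of the fields $k$ and $F$ contains the other, and when both have characteristic zero. They also treated a local base ring $k$ when $F$ is a $k$-algebra. Tabuada \cite[Thm.~3.1]{Tabuada} settled the case $\mathrm{char}(k)>0=\mathrm{char}(F)$, using the K\"unneth theorem of Blumberg--Mandell \cite{BM}. These proofs apply a criterion of Andr\'e--Kahn \cite{AK} to a symmetric monoidal realization functor, whose coefficients must have the same characteristic as $F$. Theorem~\ref{thm:identity} takes the place of such a functor. Corollary~\ref{cor:fields} includes the remaining case $0<\mathrm{char}(F)\neq\mathrm{char}(k)$. This range of coefficients is optimal: the ring of coefficients is $\End(\one)$, so semi-simplicity forces it to be a finite product of fields.

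Items (i) and (ii) of Theorem~\ref{thm:all} can be reduced to the case of a base field by passing to a residue field. In general the other items cannot. The ring $k[u^{\pm1}]$ has no map to an ordinary field, and the following characters are not induced by any point.

\begin{example}[Equivariant and $p$-dg categories]
Let $\cT$ be the category of representations of an affine group $k$-scheme $G$. For $G=\bbG_m$, we obtain dg categories with an additional grading, and $K_0(\cE)=\bbZ[q^{\pm1}]$. Theorem~\ref{thm:all} applies to the specialization of the graded Euler form at every $q\in F^\times$, roots of unity included. For a finite group $G$ (compare \cite{Equivariant}), it applies to the evaluation of Brauer characters at every $p$-regular element, even if $p=\mathrm{char}(k)$ divides $|G|$. Finally, it applies to smooth proper $p$-dg categories with their Euler form in $\bbZ[\zeta_p]$. For $p$ odd, this base has no exact symmetric monoidal functor to the perfect modules over an even field, because there is no ring homomorphism $\bbZ[\zeta_p]\to\bbZ$.
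\end{example}

Over an arbitrary commutative ring spectrum, we obtain the following.

\begin{corollary}\label{cor:spectra}
Let $R$ be a commutative ring spectrum and $F$ a field. The category $\NNum(\perf(R))_\lambda$ is abelian semi-simple in each of the following cases:
\begin{itemize}
\item[(i)] $\lambda$ is the categorical dimension $K_0(R)\to\pi_0R$ followed by a ring homomorphism $\pi_0R\to F$;
\item[(ii)] $\lambda$ is the Euler characteristic $K_0(R)\to\bbZ$ at a prime ideal of $\pi_0R\otimes\bbQ$, followed by $\bbZ\to F$;
\item[(iii)] $\lambda$ is the composite $K_0(R)\to K_0(\kappa)=\bbZ\to F$, for a map from $R$ to an even field $\kappa$.
\end{itemize}
\end{corollary}

In (ii), the Euler characteristic of a perfect module is the image of its categorical dimension in the residue field; we check below that it is an integer. This case covers, for instance, $KO$, $TMF$, and the $E(n)$-local spheres.

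\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\cA$ be smooth proper, and take $n$ and $b$ from Theorem~\ref{thm:identity}. Let $\cB$ be the dual of $\cA^{\otimes n}$, with evaluation functor $\mathrm{ev}\colon\cA^{\otimes n}\otimes\cB\to\cE$. The $F$-vector space $\End(U(\cA)^{\otimes n})$ in $\NChow(\cE)_\lambda$ is spanned by the classes $g\in K_0(\cA^{\otimes n}\otimes\cB)$. Composition with a permutation corresponds to its action on the factor $\cA^{\otimes n}$, so
\[
\tr(b\circ g)=\lambda(\mathrm{ev}_\ast(b\cdot g))\,.
\]
By the naturality of the cyclotomic trace and Theorem~\ref{thm:identity},
\[
\trc(\mathrm{ev}_\ast(b\cdot g))=\mathrm{ev}_\ast(b\cdot\trc(g))=0\,.
\]
Thus $\mathrm{ev}_\ast(b\cdot g)\in J(\cE)$. As $\lambda$ is tracial, $\tr(b\circ g)=0$ for all $g$. In other words, $b$ acts as zero on $U(\cA)^{\otimes n}$ in $\NNum(\cE)_\lambda$. Every object of this category is a retract of some $U(\cA)$, so every object is Schur-finite. Moreover, its ideal $\cN$ is zero by construction. The next proposition completes the proof. \qed

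\begin{proposition}\label{prop:abstract}
Let $\mathrm D$ be an $F$-linear, additive, idempotent complete, rigid symmetric monoidal category with $\End(\one)=F$ and $\cN=0$. If all its objects are Schur-finite, then $\mathrm D$ is abelian semi-simple and has finite-dimensional Hom-spaces.
\end{proposition}

The two steps of the proof are familiar from the theory of tensor categories. For the first, compare \cite[Prop.~4.7]{CEO}. For the second, compare O'Sullivan \cite{OSullivan} and Etingof--Penneys \cite{EP}.

\begin{proof}
Let $X\in\mathrm D$, and choose a non-zero element $b=\sum_\sigma\beta_\sigma\sigma\in F[\fS_n]$ which acts as zero on $X^{\otimes n}$. After multiplying $b$ by a permutation and a scalar, we may assume that $\beta_{\id}=1$.

Suppose that $x_1,\ldots,x_n\in\Hom(\one,X)$ are linearly independent. Since $\cN=0$, there are $y_1,\ldots,y_n\in\Hom(X,\one)$ with $y_i\circ x_j=\delta_{ij}$. Then
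\[
0=(y_1\otimes\cdots\otimes y_n)\circ b\circ(x_1\otimes\cdots\otimes x_n)=\beta_{\id}\,,
\]
a contradiction. So $\dim\Hom(\one,X)<n$. By rigidity, all Hom-spaces are finite-dimensional.

Suppose next that $f\in\End(X)$ is nilpotent and $\tr(f)\neq0$. Let $g$ be the highest power of $f$ with non-zero trace, so that $\tr(g^i)=0$ for $i\geq2$. The trace of $\sigma\circ g^{\otimes n}$ is the product of the $\tr(g^i)$, where $i$ runs through the cycle lengths of $\sigma$. It vanishes unless $\sigma=\id$. Hence $0=\tr(b\circ g^{\otimes n})=\tr(g)^n$, again a contradiction. So nilpotent endomorphisms have trace zero.

The radical of the finite-dimensional algebra $\End(X)$ is a nilpotent ideal. It is therefore contained in $\cN=0$. Thus all the algebras $\End(X)$ are semi-simple. An idempotent complete additive category with finite-dimensional semi-simple endomorphism algebras is abelian semi-simple \cite[Lem.~2]{Jannsen}.
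\end{proof}

\subsection*{Proof of Theorem~\ref{thm:all}}
The bases in question are Schur-finite by Proposition~\ref{prop:examples}, and characters vanish on nilpotent elements. So it suffices to show that each $z\in J(\cE)$ is nilpotent.

(i)--(iii) Let $S$ be a local ring of $X$, or the localization of $R$ at a prime ideal of $\pi_0R$. The group $K_0(S)$ is generated by $[S]$. In the connective cases this follows from $K_0(S)=K_0(\pi_0S)$. In case (iii), the homotopy of a perfect $S$-module $M$ has a finite resolution by finitely generated graded free modules. One argues by induction on its length, using the fiber of a $\pi_\ast$-surjective map from a finite sum of shifts of $S$ to $M$.

Moreover, $S$ maps to an even field. In the connective cases take the residue field of $\pi_0S$, and in case (iii) localize at the zero ideal of the domain $\pi_0S$. Proposition~\ref{prop:fields} now shows that $z$ vanishes in $K_0(S)$.

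Since $K_0$ commutes with filtered colimits, $z$ vanishes on the members of a finite affine open cover $U_1,\ldots,U_m$ of $X$, or of a finite cover of $\Spec(\pi_0R)$ by principal open subsets. By the localization theorem \cite{TT,BGT}, we can write $z=[N_i]$ with $N_i\in\cE$ and $N_i|_{U_i}=0$. Then $z^m=[N_1\otimes\cdots\otimes N_m]=0$.

(iv) Let $L$ be a simple object of $\cT$ and $I$ its injective hull in $\Ind(\cT)$. The exact functor $\Hom(-,I)^\ast$, with values in finite-dimensional $k$-vector spaces, induces an exact functor $\cD^b(\cT)\to\perf(k)$. On $K_0$ it computes the multiplicity of $L$ times $\dim_k\End(L)$. By Proposition~\ref{prop:fields}, all the multiplicities of $z$ vanish. So $z=0$.

(v) For a closed substack $Z\subseteq X$, the group $G_0(Z):=K_0(\Coh(Z))$ is a module over $K_0(\cE)$, compatibly with closed push-forward and flat pull-back. We show by Noetherian induction on $Z$ that each $y\in G_0(Z)$ is annihilated by a power of $z$. This suffices, because $G_0(X)=K_0(\cE)$ by regularity.

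By d\'evissage we may assume that $Z$ is reduced and non-empty. Then $Z$ has a non-empty open substack $U$ which is a gerbe over an integral affine scheme $\Spec(B)$; see \cite[Tag 06RC]{Stacks}. The generic fiber $\cG$ of $U$ is a gerbe over a field, and it has affine diagonal. So $\Coh(\cG)$ is a Tannakian category, and $\perf(\cG)\simeq\cD^b(\Coh(\cG))$ by \cite[Thm.~C.1]{HNR}. By (iv), the restriction of $z$ to $\cG$ is zero. Since $G_0(\cG)$ is the colimit of the groups $G_0(U[1/f])$, for $0\neq f\in B$, the class $zy$ vanishes on a non-empty open substack of $Z$. It therefore comes from a proper closed substack, to which the induction hypothesis applies.

(vi) The one-dimensional modules $L_0,\ldots,L_{p-2}$, placed in degrees $0,\ldots,p-2$, generate $\cE$, since a free module of rank one is an extension of $p$ consecutive simple modules. The periodic resolution of $k$ shows that the only non-zero graded morphism spaces among them are the scalars and a one-dimensional $\mathrm{Ext}^1(L_i,L_{i+1})$. So they form a full exceptional collection. Hence the exact functors $\mathbf R\!\Hom(L_i,-)\colon\cE\to\perf(k)$ are jointly injective on $K_0$, and $z=0$ by Proposition~\ref{prop:fields}. \qed

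\subsection*{Proof of Corollary~\ref{cor:spectra}}
By Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}, it is enough to check that $\lambda$ is tracial. In case (i), the categorical dimension is the composite $K_0(R)\to TC_0(R)\to THH_0(R)\to\pi_0R$, so it vanishes on $J(\perf(R))$.

In case (ii), let $t$ be the image of the dimension of a perfect module $V$ in the residue field, which has characteristic zero. Some $a_\mu$ acts nilpotently on $V^{\otimes|\mu|}$, so its action is annihilated by a power of $H_\mu$. The trace of $a_\mu$ therefore vanishes in the residue field. This trace is $d_\mu\prod_{(i,j)\in\mu}(t+j-i)$, so $t\in\bbZ$. The resulting homomorphism $K_0(R)\to\bbZ$ vanishes on $J(\perf(R))$ by (i).

Case (iii) follows from Proposition~\ref{prop:fields}. \qed

\subsection*{The role of the hypotheses}
Theorem~\ref{thm:main} fails for bases which are not Schur-finite.

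\begin{proposition}\label{prop:counter}
In every characteristic there exist a field $F$, a base $\cE$, and a tracial character $\lambda\colon K_0(\cE)\to F$ such that $\NNum(\cE)_\lambda$ is not abelian semi-simple.
\end{proposition}
\begin{proof}
Let $k$ be a field and $\cE:=\prod_{i\geq1}\perf(k)$. Let $F$ be the ultrapower of a prime field with respect to a non-principal ultrafilter on the positive integers. The Euler characteristics of the components define a character $\lambda\colon K_0(\cE)\to\prod_i\bbZ\to F$. It is tracial by Proposition~\ref{prop:fields}.

The algebra $A:=(k^{\times i})_{i\geq1}$ in $\cE$ is a retract of $A\otimes A$ as a bimodule. Hence its category of modules $\cA=\prod_i\perf(k^{\times i})$ is smooth proper. Let $x_j\colon\cE\to\cA$ and $y_j\colon\cA\to\cE$ be the $\cE$-linear functors given by the inclusion of, and the projection onto, the $j$th factor in the components $i\geq j$, and by zero in the components $i<j$. Then $\lambda([y_j\circ x_l])=\delta_{jl}$ for all $j,l\geq1$. So $\Hom(\one,U(\cA))$ is infinite-dimensional in $\NNum(\cE)_\lambda$. This is impossible in an abelian semi-simple category with $\End(\one)=F$.
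\end{proof}

\begin{remark}
We have not been able to decide whether the word ``tracial'' can be removed from Theorem~\ref{thm:main}. We know no Schur-finite base for which $J(\cE)$ contains a non-nilpotent element. For a general non-connective commutative ring spectrum, we prove semi-simplicity only for tracial characters, such as those of Corollary~\ref{cor:spectra}.
\end{remark}

\section{Fiber functors and zeta functions}
In this section $\cE$ is a Schur-finite base and $\lambda\colon K_0(\cE)\to F$ is tracial. When $F$ has characteristic zero, an endomorphism $f$ of an object $M\in\NChow(\cE)_\lambda$ has a zeta function
\[
Z(f;t):=\exp\Big(\sum_{n\geq1}\tr(f^n)\frac{t^n}{n}\Big)\in F[[t]]\,.
\]

\begin{theorem}\label{thm:fiber}
\begin{itemize}
\item[(i)] Let $F$ be algebraically closed. Then $\NNum(\cE)_\lambda$ has an exact $F$-linear symmetric monoidal functor to finite-dimensional super vector spaces if $\mathrm{char}(F)=0$, and to the Verlinde category $\mathrm{Ver}_\ell$ if $\mathrm{char}(F)=\ell>0$.
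\item[(ii)] Let $F$ be any field of characteristic zero. Then $Z(f;t)\in F(t)$. If $f$ is invertible, there is $\delta\in F^\times$ such that $Z(f^{-1};t^{-1})=(-t)^{\tr(\id_M)}\,\delta\,Z(f;t)$.
\end{itemize}
\end{theorem}

For a base field, and coefficients of characteristic zero, see \cite{MT2} and \cite[\S4 and \S7]{Tabuada}.

\begin{proof}
(i) By Theorem~\ref{thm:main}, the category is semi-simple, and for each object $X$ some map $F[\fS_n]\to\End(X^{\otimes n})$ is not injective. In characteristic zero this means that $X$ is annihilated by a Schur functor, which is the hypothesis of Deligne's theorem \cite[Thm.~0.6]{Deligne}. In characteristic $\ell$ it implies that $X$ has moderate growth \cite[Prop.~4.7(5),(6)]{CEO}. A semi-simple tensor category of moderate growth admits a symmetric tensor functor to $\mathrm{Ver}_\ell$ \cite[Thm.~1.1]{CEO}.

(ii) Traces are unchanged by extension of coefficients, and a power series over $F$ which is rational over $\overline F$ is rational over $F$. Apply the functor of (i) over $\overline F$. If $\alpha_i$ and $\beta_j$ are the eigenvalues of $f$ on the even and odd parts, then $Z(f;t)=\prod_j(1-\beta_jt)/\prod_i(1-\alpha_it)$. The functional equation follows, with $\delta=\prod_i\alpha_i/\prod_j\beta_j$. It also shows that $\delta\in F$.
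\end{proof}

\section{Numerical Grothendieck groups}
In this section $\cE$ is a Schur-finite base, $\Lambda$ is a Noetherian domain, and $\lambda\colon K_0(\cE)\to\Lambda$ is a tracial ring homomorphism. For a smooth proper $\cA\in\Cat(\cE)$, evaluation followed by $\lambda$ gives the Euler pairing $K_0(\cA)\times K_0(\cA^\vee)\to\Lambda$. Let $N(\cA)_\lambda$ be the quotient of $K_0(\cA)\otimes_{K_0(\cE)}\Lambda$ by the kernel of this pairing.

\begin{theorem}\label{thm:K0}
The $\Lambda$-module $N(\cA)_\lambda$ is finitely generated and torsion-free.
\end{theorem}

For dg categories over a field of positive characteristic, with $\Lambda=\bbZ$, this is \cite[Thm.~6.1]{Tabuada}. By Theorem~\ref{thm:all}, it applies equally to $\bbZ/2$-graded dg categories over any field with $\Lambda=\bbZ$, to graded dg categories with $\Lambda=\bbZ[q^{\pm1}]$, and to $p$-dg categories with $\Lambda=\bbZ[\zeta_p]$.

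\begin{proof}
The module $N(\cA)_\lambda$ embeds in a product of copies of $\Lambda$, so it is torsion-free. Let $F$ be the fraction field of $\Lambda$. Then $N(\cA)_\lambda\otimes_\Lambda F$ is the space of morphisms $\one\to U(\cA)$ in numerical motives with coefficients in $F$. It is finite-dimensional by Theorem~\ref{thm:main}. Choose classes $y_1,\ldots,y_m\in K_0(\cA^\vee)$ which span its dual. Pairing with these classes embeds $N(\cA)_\lambda$ in the Noetherian module $\Lambda^m$.
\end{proof}

\end{document}
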